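\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand\ps[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp rates in the method of alternating projections]{Sharp polynomial rates in the method of alternating projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_1,\dotsc,M_N$ be closed subspaces of a Hilbert space with intersection $M$, and let $E_n(x)$ be the error after $n$ sweeps of the method of alternating projections started at $x$. Badea and Seifert showed that, for each $\alpha>0$, one has $E_n(x)=o(n^{-\alpha})$ on a dense subspace defined through the iteration operator. We determine how far such rates are governed by the subspaces alone. On the dense subspace $Y=M\oplus(M_1^\perp+\dots+M_N^\perp)$ the best known estimate is $O(n^{-1/2})$. We prove that $\sum_n n^{N/2-1}E_n(x)^N<\infty$ for all $x\in Y$, and that the convergence can be as slow as this condition allows. Conversely, the same condition with $N/(N-1)$ in place of $N$ forces $x\in Y$, and this too is optimal. For $N\ge3$ we also show that $n^{-1/2}$ is the best rate that can be guaranteed on a dense set for all orderings of the subspaces at once.
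\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M_1,\dotsc,M_N$, where $N\ge2$, be closed subspaces of a Hilbert space $X$, and let $M$ be their intersection. Write $P_k$ and $P_M$ for the orthogonal projections onto $M_k$ and $M$, and put $T=P_N\cdots P_1$. The method of alternating projections approximates $P_Mx$ by the iterates $T^nx$. By theorems of von Neumann \cite{vN} and Halperin \cite{Hal}, the errors
$$E_n(x)=\|T^nx-P_Mx\|,\quad n\ge0,$$
decrease to zero for every $x\in X$. The speed depends on the space
$$Z=M_1^\perp+\dots+M_N^\perp,$$
which is dense in $M^\perp$. If $Z$ is closed, the errors decay exponentially. If it is not, they dominate any prescribed null sequence for a suitable $x$; see \cite{BGM,BDH,DH}.

Deutsch and Hundal \cite[Remark~6.5(2)]{DH} conjectured that these slow vectors have to be sought outside the dense subspace
$$Y=M\oplus Z.$$
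A first step was the main theorem of Badea and Seifert \cite[Theorem~4.3]{BS}. Its principal assertion is that $E_n(x)=o(n^{-\alpha})$ for every $\alpha>0$ and every $x$ in the dense subspace $X_\alpha=M\oplus\Ran(I-T)^\alpha$. Unlike $Y$, these spaces are defined through $T$, and it is asked in \cite[Remark~4.4(b)]{BS} whether $Y\subset X_\alpha$ for some $\alpha$. Borodin and Kopeck\'a \cite{BK} then proved the conjecture. They obtained the rate $O(n^{-1/(4N\sqrt N+2)})$ on $Y$, and the rate $O(n^{-1/2})$ when $N=2$. The strongest result we know of is due to Reich and Zalas \cite{RZ}. They showed that $E_n(x)=O(n^{-1/2})$ on $Y$ for every $N$, and that the power $1/2$ cannot be increased unless $Z$ is closed.

The purpose of this paper is to find the exact form of these results. The number of subspaces, which does not appear in the power $1/2$, turns out to enter as an exponent of summability. With $N'=N/(N-1)$, we prove in Theorem~\ref{thm:main} that
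\begin{equation}\label{eq:main}
\sum_{n\ge1}\frac{(n^{1/2}E_n(x))^{N'}}{n}<\infty
\ \Longrightarrow\ x\in Y\ \Longrightarrow\
\sum_{n\ge1}\frac{(n^{1/2}E_n(x))^{N}}{n}<\infty .
\end{equation}
In particular, $E_n(x)=o(n^{-1/2})$ on $Y$. Theorem~\ref{thm:sharp} shows that both implications are optimal. Indeed, a non-increasing positive sequence $(r_n)$ is a lower bound for the errors of some $x\in Y$, for some choice of $N$ subspaces, \emph{if and only if} $\sum_n n^{N/2-1}r_n^N<\infty$. For example, $n^{-1/2}(\log(n+1))^{-s}$ can be a lower bound on $Y$ precisely when $s>1/N$. As an upper bound, it guarantees $x\in Y$ precisely when $s>1-1/N$.

The same theorems settle, for every $\alpha>0$, whether the dense subspace in the Badea--Seifert theorem can be chosen independently of the order of the projections. For $\alpha\le1/2$ the space $Y$ will do, and for $\alpha<1/2$ even the largest possible choice has a geometric description. For $\alpha>1/2$ and $N\ge3$, it can happen that no non-zero vector has errors $O(n^{-\alpha})$ in every ordering. As a by-product we find the exact range in the question from \cite{BS}: for $N\ge3$, the inclusion $Y\subset X_\alpha$ holds for all choices of subspaces if and only if $\alpha<1/2$. This parallels Kato's theorem on fractional powers of accretive operators \cite{Kato} and McIntosh's counterexample for the square root \cite{McI}. We add nothing here to the parts of \cite[Theorem~4.3]{BS} on exponential and unconditional convergence.

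{\bf Organisation of the paper.}
Section~\ref{sec:forms} collects the tools we need on sectorial forms. In Section~\ref{sec:examples} we build families of subspaces from triangular matrices, and these provide the extremal examples. The main results are stated and proved in Section~\ref{sec:proj}.

{\bf Notation.}
Spaces are complex; for real spaces see Remark~\ref{rem:final}. Inner products and sesquilinear forms are linear in the first variable, and complex powers take their principal values. The numerical range of an operator $A$ is denoted by $W(A)$. We put $Q_k=I-P_k$ and
$$\theta=\frac\pi2-\frac\pi N,\qquad \beta=\frac{2\theta}{\pi}=1-\frac2N,\qquad
\Sigma=\{r\ee^{\ii\varphi}:r\ge0,\ |\varphi|\le\theta\}.$$
The letters $c$ and $C$ stand for positive constants which depend only on $N$ and may change from line to line. We often use the fact that, for fixed $q\ge1$ and non-increasing sequences $r_n\ge0$, the sums
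\begin{equation}\label{eq:dyadic}
\sum_{n\ge1}n^{q/2-1}r_n^q\qquad\text{and}\qquad\sum_{j\ge0}(2^{j/2}r_{2^j})^q
\end{equation}
are comparable. The standard basis of $\ell^2$ is $(e_j)_{j\ge0}$.

\section{Sectorial forms and a resolvent estimate}\label{sec:forms}

This section is preparatory. We call a sesquilinear form $\fa$ on a vector space $V$ \emph{sectorial} if $\fa(v,v)\in\Sigma$ for all $v\in V$. In this case $|v|=(\re\fa(v,v))^{1/2}$ is a seminorm, and
\begin{equation}\label{eq:split}
\fa=\ee^{\ii\theta}\fb_++\ee^{-\ii\theta}\fb_-
\end{equation}
with non-negative Hermitian forms $\fb_\pm$. To see this, write $\fa=\mathfrak h+\ii\mathfrak k$ with $\mathfrak h,\mathfrak k$ Hermitian and take $2\fb_\pm=\mathfrak h/\cos\theta\pm\mathfrak k/\sin\theta$, or $2\fb_\pm=\fa$ if $N=2$. Since $\fb_+(v,v)+\fb_-(v,v)=|v|^2/\cos\theta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
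|\fa(u,v)|\le|u|\,|v|/\cos\theta,\quad u,v\in V.
\end{equation}
We begin with an elementary identity.

\begin{lem}\label{lem:energy}
Let $0<\gamma<1$ and let $\fb$ be a non-negative Hermitian form on $V$. Suppose that $\tau_0,\dotsc,\tau_m$ are real and that $d_0,\dotsc,d_m\in V$ have sum zero. Put $F(z)=\sum_j(z-\tau_j)^{-1}d_j$. Then, for either choice of sign,
$$\int_0^\infty\!\!\int_{\mathbb R}\fb\big(F(t\pm\ii y),F(t\pm\ii y)\big)\,y^\gamma\,\dd t\,\dd y
=-\kappa_\gamma\sum_{j,k}\big(\pm\ii(\tau_j-\tau_k)\big)^\gamma\fb(d_j,d_k),$$
where $\kappa_\gamma=2^{-\gamma}\pi^2/\sin\pi\gamma$.
\end{lem}

\begin{proof}
Let $w_{jk}=\pm\ii(\tau_j-\tau_k)/2$. By the residue theorem the inner integral equals $\pi\sum_{j,k}(y+w_{jk})^{-1}\fb(d_j,d_k)$. As $\sum_{j,k}\fb(d_j,d_k)=0$, we may subtract $1/y$ from each coefficient. It remains to use the formula
$$\int_0^\infty\Big(\frac1{y+w}-\frac1y\Big)y^\gamma\,\dd y=-\frac{\pi w^\gamma}{\sin\pi\gamma},\quad \re w\ge0.\qedhere$$
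\end{proof}

The next lemma replaces Pythagoras' theorem for vectors which are orthogonal on one side only. Lower $\ell^p$-estimates of this kind go back to the work of Gurari\u{\i}, Gurari\u{\i} and James on bases; see \cite{James}. Related bounds for Galerkin methods are known as quasi-orthogonality \cite{Fei,Gan}. We need the precise exponent, so we give a full proof.

\begin{lem}\label{lem:lower}
Let $\fa$ be sectorial, and let $d_1,\dotsc,d_m\in V$ satisfy $\fa(d_j,d_k)=0$ whenever $j>k$. Then
$$\Big(\sum_{j=1}^m|d_j|^N\Big)^{1/N}\le C\,\Big|\sum_{j=1}^md_j\Big|.$$
\end{lem}

\begin{proof}
For $N=2$ the form is Hermitian and the claim is Pythagoras' theorem. Let $N\ge3$, so that $0<\beta<1$.

If we divide the vectors into consecutive blocks and replace each block by its sum, then the hypothesis and the total sum are preserved. By passing to a division which maximises the left-hand side, we may assume that
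\begin{equation}\label{eq:blocks}
|d_j+\dots+d_k|^N\le\ell_j+\dots+\ell_k,\quad 1\le j\le k\le m,
\end{equation}
where $\ell_j=|d_j|^N$. After discarding vectors of seminorm zero and rescaling, we may also assume that all $\ell_j>0$ and that $\sum_j\ell_j=1$. Put $d_0=-(d_1+\dots+d_m)$. Then $|d_0|\le1$, and we must show that $|d_0|\ge c$.

Divide $[0,1]$ into consecutive intervals of lengths $\ell_1,\dotsc,\ell_m$, let $\tau_1,\dotsc,\tau_m$ be their midpoints, and put $\tau_0=-1$. We apply Lemma~\ref{lem:energy} with $\gamma=\beta$, using $\fb_+$ in the upper half-plane and $\fb_-$ in the lower half-plane. Let $\mathcal I$ be the sum of the two integrals. Since $(\pm\ii)^\beta=\ee^{\pm\ii\theta}$, it follows from \eqref{eq:split} and the hypothesis that
$$\mathcal I=-2\kappa_\beta\re\sum_{j>k\ge0}(\tau_j-\tau_k)^\beta\fa(d_j,d_k)
=-2\kappa_\beta\re\fa\Big(\sum_{j=1}^m(1+\tau_j)^\beta d_j,\,d_0\Big).$$
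By \eqref{eq:blocks} and summation by parts, the last sum has seminorm at most $2$. Hence $\mathcal I\le C|d_0|$ by \eqref{eq:CS}.

It remains to show that $\mathcal I\ge c$. Fix $j\ge1$ and let $0<|z-\tau_j|\le\ell_j/4$. We have
$$\sum_{k>j}\frac{d_k}{z-\tau_k}=-\int_{\tau_j+\ell_j/2}^\infty\Big(\sum_{\tau_j<\tau_k\le t}d_k\Big)\frac{\dd t}{(t-z)^2}.$$
By \eqref{eq:blocks} the inner sum has seminorm at most $(2(t-\tau_j))^{1/N}$, and $|t-z|\ge(t-\tau_j)/2$. So the left-hand side has seminorm at most $C\ell_j^{1/N-1}$. The terms with $1\le k<j$ are treated in the same way, and the term with $k=0$ has seminorm at most $1$. Thus $|F(z)-(z-\tau_j)^{-1}d_j|\le C\ell_j^{1/N-1}$, and therefore
$$\fb_\pm(F(z),F(z))\ge\frac{\fb_\pm(d_j,d_j)}{2|z-\tau_j|^2}-C\ell_j^{2/N-2}.$$
Let $0<\varepsilon\le1/4$. Integrating these two inequalities against $|\im z|^\beta$ over the respective halves of the disc $|z-\tau_j|<\varepsilon\ell_j$, we see that this disc contributes at least
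$$c\ell_j^{2/N}(\varepsilon\ell_j)^\beta-C\ell_j^{2/N-2}(\varepsilon\ell_j)^{2+\beta}
=\varepsilon^\beta(c-C\varepsilon^2)\ell_j$$
to $\mathcal I$. The discs are disjoint, the integrands are non-negative and $\sum_j\ell_j=1$. Taking $\varepsilon$ small in terms of $N$ completes the proof.
\end{proof}

On a suitably enlarged space, differences of resolvents have exactly this one-sided orthogonality.

\begin{prp}\label{prp:res}
Let $A$ be a bounded operator on a Hilbert space $H$ with $W(A)\subset\Sigma$. Suppose that $f\in H$ and $K\ge0$ satisfy $|\ps fv|\le K(\re\ps{Av}v)^{1/2}$ for all $v\in H$. Then
$$\sum_{j\ge0}\big(2^{-j/2}\|(2^{-j}+A)^{-1}f\|\big)^N\le CK^N.$$
\end{prp}

\begin{proof}
On $H\oplus L^2(0,1;H)$ consider the sectorial form
$$\fa\big((u,g),(v,h)\big)=\ps{Au}v+\int_0^1\ps{g(t)}{h(t)}\,\dd t.$$
Put $u_j=(2^{-j}+A)^{-1}f$ and $U_j=(u_j,\mathbf 1_{(0,2^{-j})}u_j)$. For $j\ge k$ we have
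$$\fa(U_j,U_k)=\ps{Au_j+2^{-j}u_j}{u_k}=\ps f{u_k},$$
which does not depend on $j$. Hence the vectors $d_0=U_0$ and $d_j=U_j-U_{j-1}$, $j\ge1$, satisfy $\fa(d_j,d_k)=0$ for $j>k$. Moreover $|U_m|^2=\re\ps f{u_m}\le K|U_m|$, so $|d_0+\dots+d_m|\le K$ for all $m$. The second component of $d_{j+1}$ equals $-u_j$ on $(2^{-j-1},2^{-j})$, so $|d_{j+1}|^2\ge2^{-j-1}\|u_j\|^2$. Now apply Lemma~\ref{lem:lower} and let $m\to\infty$.
\end{proof}

\section{Triangular matrices and extremal subspaces}\label{sec:examples}

In this section we construct the examples which show that our estimates are optimal. As in McIntosh's counterexample \cite{McI}, we multiply a non-symmetric matrix on both sides by a lacunary diagonal matrix. A dilation of Naimark type then turns the result into a product of projections.

Call a lower triangular matrix $U=(U_{kj})_{k,j\ge0}$ \emph{admissible} if its diagonal entries equal $1$ and $\sum_{k,j}U_{kj}v_j\overline{v_k}\in\Sigma$ for all finitely supported sequences $v$. Its Hermitian part is then positive semidefinite, so $|U_{kj}|\le2$. Given positive weights $\lambda_j$ with $\lambda_0\le N^{-2}$ and $\lambda_{j+1}\le\lambda_j/2$, define operators on $\ell^2$ by
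\begin{equation}\label{eq:A}
A_{kj}=(\lambda_k\lambda_j)^{1/2}U_{kj},\qquad R=I-A.
\end{equation}
Estimating the Hilbert--Schmidt norm gives $\|A\|\le4\lambda_0\le\sin^2(\pi/N)=\cos^2\theta$, and clearly $W(A)\subset\Sigma$. The span $H_j$ of $e_0,\dotsc,e_j$ is invariant under $A^*$. Being lower triangular, $A$ and $R$ also act on arbitrary sequences, and $A$ is invertible in this sense.

\begin{lem}\label{lem:model}
The operator $R$ in \eqref{eq:A} is a contraction, and
\begin{equation}\label{eq:decay}
\|R^{*n}e_j\|\le\exp(-c\lambda_jn),\quad j,n\ge0.
\end{equation}
Furthermore, there exist a Hilbert space $X$ and isometries $J_k\colon\ell^2\to X$, indexed modulo $N$, such that
\begin{equation}\label{eq:J}
J_k^*J_{k-1}=R,\qquad\|J_kv-J_lv\|^2\le C\re\ps{Av}v
\end{equation}
for all $k,l$ and all $v\in\ell^2$. The subspaces $M_k=\Ran(J_k)$ have dense span in $X$ and intersection $M=\{0\}$, and
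\begin{equation}\label{eq:powers}
T^n=J_NR^{Nn-1}J_1^*,\quad n\ge1.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega=\ee^{2\pi\ii/N}$, so that $1-\overline\omega=2\ee^{\ii\theta}\cos\theta$. By \eqref{eq:split} we may write $A=(1-\overline\omega)B_++(1-\omega)B_-$ with operators $B_\pm\ge0$. Then $B_++B_-=(A+A^*)/(4\cos^2\theta)\le I$. Put $B_0=I-B_+-B_-$ and
$$J_kv=\big(B_0^{1/2}v,\ \omega^kB_+^{1/2}v,\ \omega^{-k}B_-^{1/2}v\big).$$
These are isometries satisfying \eqref{eq:J}, and in particular $\|R\|\le1$. Let $X$ be the closed span of their ranges. Since $P_k=J_kJ_k^*$, we obtain \eqref{eq:powers}.

Let $v\in H_j$. Lemma~\ref{lem:lower}, applied to the form of $A$ and the vectors $v_ke_k$, gives $\lambda_k|v_k|^2\le C\re\ps{Av}v$ for each $k$. As $\sum_{k\le j}\lambda_k^{-1}\le2\lambda_j^{-1}$, it follows that $\re\ps{Av}v\ge c\lambda_j\|v\|^2$. By \eqref{eq:CS} and the bound on $\|A\|$ we also have $\|A^*v\|^2\le\re\ps{Av}v$. Hence $\|R^*v\|^2\le(1-c\lambda_j)\|v\|^2$, and iterating gives \eqref{eq:decay}. Consequently $R^{*n}\to0$ and $T^{*n}\to0$ strongly, so $M=\{0\}$.
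\end{proof}

Our first admissible matrices are discrete versions of a one-sided fractional derivative.

\begin{lem}\label{lem:G}
Let $(a_j)_{j\ge0}$ be a positive sequence. Put $\gamma=2/N$, $\tau_0=0$ and $\tau_{j+1}=\tau_j+a_j^N$. Let $G$ be the lower triangular matrix with $G_{kk}=a_k^2$ and
$$G_{kj}=-\gamma\int_{\tau_k}^{\tau_{k+1}}\big((t-\tau_{j+1})^{\gamma-1}-(t-\tau_j)^{\gamma-1}\big)\,\dd t\le0,\quad j<k.$$
Then $U_{kj}=G_{kj}/(a_ka_j)$ defines an admissible matrix, and
\begin{equation}\label{eq:rows}
\sum_{j\le k}G_{kj}=\tau_{k+1}^\gamma-\tau_k^\gamma,\quad k\ge0.
\end{equation}
\end{lem}

\begin{proof}
The sum in \eqref{eq:rows} telescopes. If $N=2$ then $U=I$, so let $N\ge3$. On the space of finitely supported functions on $\mathbb R$ with sum zero, define
$$\fa(\mu,\nu)=-\sum_{s,t}(t-s)_+^\gamma\,\mu(s)\overline{\nu(t)}.$$
A direct calculation gives $G_{kj}=\fa(d_j,d_k)$, where $d_j=\mathbf 1_{\{\tau_{j+1}\}}-\mathbf 1_{\{\tau_j\}}$. It therefore suffices to show that $\fa$ is sectorial. Since $\theta+\pi\gamma/2=\pi/2$, we have
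$$2\sin(2\theta)\,(t-s)_+^\gamma=\ee^{\ii\theta}\big(\ii(s-t)\big)^\gamma+\ee^{-\ii\theta}\big(-\ii(s-t)\big)^\gamma.$$
By the scalar case of Lemma~\ref{lem:energy}, $\fa(\mu,\mu)$ is thus a combination of $\ee^{\ii\theta}$ and $\ee^{-\ii\theta}$ with non-negative coefficients.
\end{proof}

We can now produce slowly converging vectors inside $Y$.

\begin{prp}\label{prp:slow}
Let $(r_n)_{n\ge1}$ be positive and non-increasing, and suppose that $\sum_nn^{N/2-1}r_n^N<\infty$. Then there exist $N$ subspaces with $M=\{0\}$ and a vector $x\in M_N^\perp$ such that $E_n(x)\ge r_n$ for all $n\ge1$.
\end{prp}

\begin{proof}
By \eqref{eq:dyadic} the sequence $a_j=2^{j/2}r_{2^j}$ lies in $\ell^N$. Since $x$ may be rescaled, it suffices to arrange that, for some $\delta>0$,
\begin{equation}\label{eq:goal}
\|T^nx\|\ge\delta\,2^{-j/2}a_j,\quad j\ge0,\ 2^j\le n<2^{j+1}.
\end{equation}
For $N=2$ take an orthogonal sum of planes, in the $j$th of which $M_1$ and $M_2$ are lines at an acute angle $\varphi_j$ with $\sin^2\varphi_j=2^{-j-1}$. Let $x\in M_2^\perp$ have components of length $a_j$. Then $\|T^nx\|\ge a_j\sin\varphi_j\cos^{2n-1}\varphi_j$, which gives \eqref{eq:goal}.

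For $N\ge3$ take $U$ from Lemma~\ref{lem:G}, the weights $\lambda_j=2^{-j}N^{-2}$, and the subspaces from Lemma~\ref{lem:model}. Inequalities between sequences are meant coordinatewise. The matrix $R$ has non-negative entries. So does $A^{-1}=\sum_nR^n$, where the series converges entrywise because the diagonal entries of $R$ lie in $(0,1)$. Let $w=A^{-1}e_0\ge0$.

We first compare $w$ with the sequence $v_j=a_j\lambda_j^{-1/2}$. Put $L=\sum_ja_j^N$ and $\eta=(1-\tau_1/L)^{\gamma-1}-1>0$. For $\tau_1<t<L$ we have $(t-\tau_1)^{\gamma-1}\ge(1+\eta)t^{\gamma-1}$. Hence $G_{k0}\le-\eta(\tau_{k+1}^\gamma-\tau_k^\gamma)$ for $k\ge1$, and \eqref{eq:rows} gives
$$\big(A(v+\eta^{-1}v_0e_0)\big)_k=\lambda_k^{1/2}a_k^{-1}\Big(\sum_{j\le k}G_{kj}+\eta^{-1}G_{k0}\Big)\le0,\quad k\ge1.$$
Thus $A(v+\eta^{-1}v_0e_0)\le Ke_0$ for some $K>0$. Applying $A^{-1}$ yields $v\le Kw$.

Next we bound $R^ne_0$ from below. Since $Aw\ge0$, we have $Rw\le w$ and $\sum_{j<k}|A_{kj}|w_j\le\lambda_kw_k$. The sequence $\widetilde w_j=w_j/\lambda_j$ therefore satisfies
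$$(A\widetilde w)_k\ge w_k-\frac1{2\lambda_k}\sum_{j<k}|A_{kj}|w_j\ge\frac{w_k}2.$$
It follows that, for all $m\ge1$,
$$mR^mw\le\sum_{i<m}R^iw\le2\sum_{i<m}R^iA\widetilde w=2(\widetilde w-R^m\widetilde w)\le2\widetilde w.$$
Fix $j$ and take $m=4/\lambda_j$, so that $(R^mw)_j\le w_j/2$. Using $(R^{i+1}e_0)_j\ge(1-\lambda_j)(R^ie_0)_j$, we obtain
$$\frac{w_j}2\le(w-R^mw)_j=\sum_{i<m}(R^ie_0)_j\le m(1-\lambda_j)^{-m}(R^me_0)_j.$$
Hence $\|R^me_0\|\ge c\lambda_jw_j\ge cK^{-1}2^{-j/2}a_j$.

Finally let $x=Q_NJ_1e_0$. Then $J_1^*x=(I-RR^*)e_0=(I-(1-\lambda_0)R)e_0$. Since $R$ is a contraction, \eqref{eq:powers} gives $\|T^nx\|\ge\lambda_0\|R^{Nn-1}e_0\|$. For $n<2^{j+1}$ we have $Nn-1\le m$, and \eqref{eq:goal} follows.
\end{proof}

The same subspaces, taken in the opposite order, give rapidly converging vectors outside $Y$.

\begin{prp}\label{prp:fast}
Let $(r_n)_{n\ge1}$ be a positive non-increasing null sequence. Suppose that $\inf_nr_{2n}/r_n>0$ and $\sum_nn^{N'/2-1}r_n^{N'}=\infty$. Then there exist $N$ subspaces and a vector $x\notin Y$ such that $E_n(x)=O(r_n)$.
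\end{prp}

\begin{proof}
Put $\delta=\inf_nr_{2n}/r_n$, $\rho_j=r_{2^j}$ and $f_j=\rho_j-\rho_{j+1}\ge0$. Then $f\in\ell^1\subset\ell^2$ and $2^{k/2}\rho_k=\sum_{j\ge k}2^{(k-j)/2}\,2^{j/2}f_j$. By \eqref{eq:dyadic} and Young's inequality, $(2^{j/2}f_j)\notin\ell^{N'}$. So there is a positive sequence $a\in\ell^N$ with $\sum_j2^{j/2}f_ja_j=\infty$. Take $U$ from Lemma~\ref{lem:G}, the weights $\lambda_j=2^{-j}N^{-2}$, and the subspaces from Lemma~\ref{lem:model}. Let $x=J_Nf$.

For $2^k\le n<2^{k+1}$, it follows from \eqref{eq:powers} and \eqref{eq:decay} that
$$\|T^{*n}x\|\le\sum_{j\ge0}f_j\exp(-c2^{k-j})\le\rho_k\Big(1+\sum_{i\ge1}\delta^{-i}\exp(-c2^i)\Big).$$
As $\rho_k\le\delta^{-1}r_n$, this is $O(r_n)$.

Suppose that $x=y_1+\dots+y_N$ with $y_k\in M_k^\perp$. By \eqref{eq:J},
$$|\ps fv|=\Big|\sum_k\ps{y_k}{J_Nv-J_kv}\Big|\le C(\re\ps{Av}v)^{1/2}\sum_k\|y_k\|,\quad v\in\ell^2.$$
Take $v=\sum_{j\le m}a_j\lambda_j^{-1/2}e_j$ and let $m\to\infty$. By \eqref{eq:rows}, $\ps{Av}v=\tau_{m+1}^\gamma$ stays bounded, whereas $\ps fv\to\infty$. This contradiction shows that $x\notin Y$. Reversing the numbering of the subspaces replaces $T$ by $T^*$ and leaves $Y$ unchanged.
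\end{proof}

In the last example no non-zero vector converges quickly in all orderings.

\begin{prp}\label{prp:order}
Let $N\ge3$, and let $(r_n)_{n\ge1}$ be positive with $\inf_nn^{1/2}r_n=0$. Then there exist $N$ subspaces of an infinite-dimensional Hilbert space for which $x=0$ is the only vector satisfying $E_n(x)=O(r_n)$ in every ordering of the subspaces.
\end{prp}

\begin{proof}
Let $U$ be the lower triangular Toeplitz matrix formed from the Taylor coefficients of $(1-z)^\beta$. It is admissible, because this function maps the closed unit disc into $\Sigma$. We take $\lambda_j=1/n_j$, where the integers $n_j\ge N^2$ satisfy $n_j^{1/2}r_{n_j}\le2^{-j}$. We choose them successively, and so large that $n_{j+1}\ge8n_j$ and the following conditions hold.
\begin{enumerate}[(i)]
\item For $j\ge1$, the inverse of $A^*|_{H_{j-1}}$ has norm at most $2^{-j}\lambda_j^{-1/2}$.
\item For $j\ge1$, the operator $A^*$ has an eigenvector $e_j+\psi_j$ with eigenvalue $\lambda_j$, where $\psi_j\in H_{j-1}$ and $\|\psi_j\|\le1$.
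\item For $j\ge0$, the operator $A$ has an eigenvector $e_j+\chi_j$ with eigenvalue $\lambda_j$, where $\chi_j\in H_j^\perp$ and $\sum_j\|\chi_j\|^2\le1/4$.
\end{enumerate}
Conditions (i) and (ii) hold once $\lambda_j$ is small enough. Indeed, $A^*|_{H_{j-1}}$ is invertible and depends only on $\lambda_0,\dotsc,\lambda_{j-1}$, while $(A^*-\lambda_j)e_j$ lies in $H_{j-1}$ and tends to zero with $\lambda_j$. For (iii), note that $\|A|_{H_j^\perp}\|\le4\lambda_{j+1}\le\lambda_j/2$, and that $(A-\lambda_j)e_j$ lies in $H_j^\perp$ and has norm at most $3(\lambda_j\lambda_{j+1})^{1/2}$. So $\chi_j$ exists and $\|\chi_j\|\le6(\lambda_{j+1}/\lambda_j)^{1/2}$.

Take the subspaces from Lemma~\ref{lem:model}, and suppose that $E_n(x)=O(r_n)$ in every ordering. Fix $k$ and put $f=J_k^*x$. Consider the two orderings which begin with $M_k$ and proceed upwards or downwards modulo $N$. By \eqref{eq:J} their errors are $\|R^{Nn-1}f\|$ and $\|R^{*(Nn-1)}f\|$. We take $n=n_j$ and pair these vectors with the eigenvectors above. Since $(1-\lambda_j)^{Nn_j}\ge c$, we obtain
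\begin{equation}\label{eq:coeff}
|\ps f{e_j+\psi_j}|+|\ps f{e_j+\chi_j}|=O(2^{-j}\lambda_j^{1/2}).
\end{equation}

Let $t_j=(\sum_{i\ge j}|f_i|^2)^{1/2}$. For $i\ge j$ we have $|f_i|\le|\ps f{e_i+\chi_i}|+\|\chi_i\|t_j$. By \eqref{eq:coeff} and (iii) this gives $t_j\le O(2^{-j}\lambda_j^{1/2})+t_j/2$. Hence $\lambda_j^{-1/2}f_j=O(2^{-j})$.

Now let $w$ be the sequence solving $Aw=f$. Pairing this equation with the finitely supported vector $e_j+\psi_j$ gives
$$\lambda_j\big(w_j+\ps w{\psi_j}\big)=\ps f{e_j+\psi_j}.$$
By (i) and (ii) we have $|\ps w{\psi_j}|\le2^{-j}\lambda_j^{-1/2}\|f\|$. So \eqref{eq:coeff} yields $\lambda_j^{1/2}w_j=O(2^{-j})$.

It follows that $g(z)=\sum_j\lambda_j^{-1/2}f_jz^j$ and $h(z)=\sum_j\lambda_j^{1/2}w_jz^j$ are analytic for $|z|<2$. The equation $Aw=f$ says that $g(z)=(1-z)^\beta h(z)$ for $|z|<1$. Since $0<\beta<1$, comparing orders of vanishing at $z=1$ shows that $g=h=0$. Thus $f=0$, that is, $x\perp M_k$. As $k$ was arbitrary and the subspaces have dense span, $x=0$.
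\end{proof}

\section{Rates in the method of alternating projections}\label{sec:proj}

We now return to arbitrary closed subspaces $M_1,\dotsc,M_N$ of a Hilbert space $X$. We use two published results, both of which also underlie \cite{BS}. By \cite[Lemma~5.1]{Cro08}, $W(T)$ lies in a Stolz domain depending only on $N$; that is,
\begin{equation}\label{eq:stolz}
|1-\lambda|\le C(1-|\lambda|),\quad\lambda\in W(T).
\end{equation}
By \cite{Cro07}, every polynomial $q$ satisfies
\begin{equation}\label{eq:crouzeix}
\|q(T)\|\le12\sup_{\lambda\in W(T)}|q(\lambda)|.
\end{equation}
Together they give the Ritt estimate $\|T^{n-1}(I-T)\|\le C/n$ for $n\ge1$.

Following \cite{BK}, we equip $Z$ with the norm
$$\|y\|_Z=\inf\Big\{\sum_{k=1}^N\|y_k\|:y=\sum_{k=1}^Ny_k,\ y_k\in M_k^\perp\Big\}.$$
Given $z\in X$, put $z_0=z$ and $z_k=P_kz_{k-1}$. Then $(I-T)z$ is the sum of the vectors $z_{k-1}-z_k\in M_k^\perp$. We have $\|z_{k-1}-z_k\|^2=\|z_{k-1}\|^2-\|z_k\|^2$ and $\|z-z_k\|\le\|Q_kz\|+\|z-z_{k-1}\|$. Therefore
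\begin{equation}\label{eq:step}
\|(I-T)z\|_Z^2\le N(\|z\|^2-\|Tz\|^2),\qquad\|(I-T)z\|_Z\le2N\sum_{k=1}^N\|Q_kz\|.
\end{equation}
These facts and the next proposition apply equally to $T^*=P_1\cdots P_N$.

The proof of the proposition takes place in a product space, a device which goes back to Pierra \cite{Pie}. It explains our choice of $\theta$, which is half the interior angle of a regular $N$-gon.

\begin{prp}\label{prp:direct}
For all $y\in Z$,
$$\sum_{j\ge0}\big(2^{j/2}\|T^{2^j}y\|\big)^N\le C\|y\|_Z^N.$$
\end{prp}

\begin{proof}
Let $H=M_1\times\dots\times M_N\subset X^N$, and define $A$ on $H$ by $(Av)_k=v_k-P_kv_{k-1}$, where $v_0=v_N$. Then $\ps{Av}v=\ps{(I-S)v}v$, where $S$ is the cyclic shift on $X^N$. The operator $S$ is unitary with $S^N=I$, and $1-\zeta\in\Sigma$ for every $N$th root of unity $\zeta$. Hence
$$W(A)\subset\Sigma,\qquad\re\ps{Av}v=\frac12\sum_{k=1}^N\|v_k-v_{k-1}\|^2.$$
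Let $f=(P_1y,0,\dotsc,0)$. If $y=\sum_ky_k$ with $y_k\in M_k^\perp$, then $\ps fv=\sum_k\ps{y_k}{v_1-v_k}$ for $v\in H$. So Proposition~\ref{prp:res} applies with $K=(2N)^{1/2}\|y\|_Z$.

Let $n\ge1$, $s=1/n$ and $u=(s+A)^{-1}f$. Then $(1+s)u_1=P_1(u_N+y)$ and $(1+s)u_k=P_ku_{k-1}$ for $2\le k\le N$. Thus $(1+s)^Nu_N=T(u_N+y)$, and so
$$T^ny=\big((1+s)^N-1\big)T^{n-1}u_N+T^{n-1}(I-T)u_N.$$
By the Ritt estimate, $n^{1/2}\|T^ny\|\le Cs^{1/2}\|(s+A)^{-1}f\|$. The result follows from Proposition~\ref{prp:res} on taking $n=2^j$.
\end{proof}

We can now state the first of our two main results. For $x\in X$ and $t>0$ we use the $K$-functional
$$K(t,x)=\inf_{y\in Z}\big(\|x-P_Mx-y\|+t\|y\|_Z\big).$$
Like $Y$, it does not depend on the ordering of the subspaces. Parts (a) and (b) below are the implications \eqref{eq:main}. Part (c) identifies the largest space that can replace $X_\alpha$ when $\alpha<1/2$. It rests on a standard Jackson--Bernstein argument, for which the estimate of \cite{RZ} would suffice.

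\begin{thm}\label{thm:main}
Let $M_1,\dotsc,M_N$ be $N\ge2$ closed subspaces of a Hilbert space $X$. Let $Y=M\oplus(M_1^\perp+\dots+M_N^\perp)$ and $N'=N/(N-1)$, and let $x\in X$.
\begin{enumerate}[(a)]
\item If $x\in Y$, then
$$\sum_{n\ge1}n^{N/2-1}E_n(x)^N\le C\|x-P_Mx\|_Z^N,$$
where $C$ depends only on $N$. In particular, $E_n(x)=o(n^{-1/2})$.
\item If $\sum_{n\ge1}n^{N'/2-1}E_n(x)^{N'}<\infty$, then $x\in Y$.
\item Let $0<\alpha<1/2$. Then $E_n(x)=o(n^{-\alpha})$ as $n\to\infty$ if and only if $K(t,x)=o(t^{2\alpha})$ as $t\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
Replacing $x$ by $x-P_Mx$, we may assume that $x\perp M$, so that $E_n(x)=\|T^nx\|$. This sequence is non-increasing, so (a) follows from Proposition~\ref{prp:direct} and \eqref{eq:dyadic}.

Since $T^nx\to0$, we have $x=\sum_{n\ge0}T^n(I-T)(I+T)T^nx$. Hence
\begin{equation}\label{eq:dual}
|\ps xz|\le2\sum_{n\ge0}\|T^nx\|\,\|T^{*n}(I-T^*)z\|,\quad z\in X.
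\end{equation}
Assume the hypothesis of (b). We apply H\"older's inequality with weights $1/n$ to the terms with $n\ge1$, and then use part (a) and \eqref{eq:step} for $T^*$. This gives a constant $K_x$ such that $|\ps xz|\le K_x\sum_k\|Q_kz\|$ for all $z\in X$. Thus $(Q_1z,\dotsc,Q_Nz)\mapsto\ps zx$ is a well-defined bounded functional on a subspace of $M_1^\perp\times\dots\times M_N^\perp$. By the Riesz representation theorem there exist $y_k\in M_k^\perp$ with $\ps zx=\sum_k\ps{Q_kz}{y_k}=\ps z{\sum_ky_k}$ for all $z$. So $x\in Z$, which proves (b).

By Proposition~\ref{prp:direct}, $\|T^ny\|\le Cn^{-1/2}\|y\|_Z$ for $y\in Z$. Hence $E_n(x)\le CK(n^{-1/2},x)$, which gives one implication in (c). For the other, \eqref{eq:step} and the Cauchy--Schwarz inequality show that
$$\|T^{2^j}x-T^{2^{j+1}}x\|_Z\le N^{1/2}\sum_{2^j\le n<2^{j+1}}\big(E_n(x)^2-E_{n+1}(x)^2\big)^{1/2}\le N^{1/2}2^{j/2}E_{2^j}(x).$$
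Taking $y=x-T^{2^m}x$ in the definition of the $K$-functional, we get
$$K(2^{-m/2},x)\le C2^{-m/2}\Big(\|x\|+\sum_{j=0}^m2^{j/2}E_{2^j}(x)\Big).$$
If $E_n(x)=o(n^{-\alpha})$ with $\alpha<1/2$, the right-hand side is $o(2^{-m\alpha})$. As $K(t,x)$ is non-decreasing in $t$, this completes the proof.
\end{proof}

The second main result says that parts (a) and (b) are exact for every $N$. It also identifies the best rate which does not depend on the ordering.

\begin{thm}\label{thm:sharp}
Let $N\ge2$ and let $(r_n)_{n\ge1}$ be a positive non-increasing null sequence.
\begin{enumerate}[(a)]
\item There exist $N$ closed subspaces of a Hilbert space and a vector $x\in Y$ with $E_n(x)\ge r_n$ for all $n\ge1$ if and only if
$$\sum_{n\ge1}n^{N/2-1}r_n^N<\infty.$$
In this case $x$ can be taken in $M_N^\perp$.
\item Suppose that $\inf_nr_{2n}/r_n>0$. The estimate $E_n(x)=O(r_n)$ implies $x\in Y$, for every family of $N$ subspaces, if and only if
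$$\sum_{n\ge1}n^{N'/2-1}r_n^{N'}<\infty.$$
\item Suppose that $N\ge3$. Every family of $N$ subspaces admits a dense set of vectors satisfying $E_n(x)=O(r_n)$ in all orderings if and only if $\inf_nn^{1/2}r_n>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:main}(a) and Proposition~\ref{prp:slow}. Part (b) follows from Theorem~\ref{thm:main}(b) and Proposition~\ref{prp:fast}. In (c), if the infimum is positive then $Y$ is a suitable dense set, and otherwise Proposition~\ref{prp:order} applies.
\end{proof}

\begin{rem}\label{rem:final}
\begin{enumerate}[(a)]
\item The extremal vector in Theorem~\ref{thm:sharp}(a) satisfies $P_Nx=0$. So an iteration which terminates after a single projection can, when the order is reversed, become as slow as Theorem~\ref{thm:main}(a) permits.
\item The restriction $N\ge3$ in Theorem~\ref{thm:sharp}(c) is necessary. For $N=2$ the operator $D=(P_1-P_2)^2$ commutes with both projections, and $P_1P_2P_1=P_1(I-D)$. Both orderings therefore converge exponentially on the spectral subspace of $D$ for $\{0\}\cup[\varepsilon,1]$. The union of these subspaces over $\varepsilon>0$ is dense.
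\item Both theorems hold in real Hilbert spaces. Theorem~\ref{thm:main} transfers by complexification. For the examples, one regards the complex spaces of Section~\ref{sec:examples} as real ones.
\end{enumerate}
\end{rem}

We finish by locating $Y$ in the scale $X_\alpha=M\oplus\Ran(I-T)^\alpha$ of \cite{BS}. Here $(I-T)^\alpha$ is given by the absolutely convergent binomial series. The point of the corollary is the critical value $\alpha=1/2$; the inclusions for $\alpha\ne1/2$ could also be derived from \cite{RZ}.

\begin{cor}
We have $Y\subset X_\alpha$ for $0<\alpha<1/2$ and $X_\alpha\subset Y$ for $\alpha>1/2$. If $N=2$, then $Y=X_{1/2}$. For each $N\ge3$ there exist $N$ subspaces for which neither of $Y$ and $X_{1/2}$ contains the other.
\end{cor}

\begin{proof}
Let $0<\alpha<1/2$ and write $(1-\lambda)^{-\alpha}=\sum_nb_n\lambda^n$, so that $b_n=O(n^{\alpha-1})$. For $y\in Z$ the series $\sum_nb_nT^ny$ converges absolutely by Theorem~\ref{thm:main}(a), and $(I-T)^\alpha$ maps its sum to $y$. For $\alpha>1/2$, combine Theorem~\ref{thm:main}(b) with the rate $o(n^{-\alpha})$ on $X_\alpha$ from \cite{BS}.

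Next we claim that $x\in X_{1/2}$ if and only if $\sum_nE_n(x)^2<\infty$. This is a square function estimate of a known type (see \cite{LeM}), and we include the short argument. By \eqref{eq:stolz}, the sum $\sum_j2^{j/2}|\lambda|^{2^j}|1-\lambda|^{1/2}$ is bounded on $W(T)$. The inequality \eqref{eq:crouzeix} extends to absolutely convergent power series. So all finite sums $\sum_j\pm2^{j/2}T^{2^j}(I-T)^{1/2}$ have norm at most $C$. Averaging over the signs and using \eqref{eq:dyadic} gives
$$\sum_{n\ge0}\|T^n(I-T)^{1/2}z\|^2\le C\|z\|^2,\quad z\in X,$$
which is one implication. Conversely, let $x\perp M$ have square-summable errors. Then \eqref{eq:dual} and the last inequality for $T^*$ give $|\ps xz|\le K_x\|(I-T^*)^{1/2}z\|$ for all $z$. The Riesz representation theorem now shows that $x\in\Ran(I-T)^{1/2}$.

For $N=2$ the claim and Theorem~\ref{thm:main} give $Y=X_{1/2}$. For $N\ge3$ let $r_n=n^{-1/2}(\log(n+1))^{-s}$. With $s=1/2$, Proposition~\ref{prp:slow} yields a vector in $Y\setminus X_{1/2}$. With $s=1/N'$, Proposition~\ref{prp:fast} yields a vector in $X_{1/2}\setminus Y$. The orthogonal sum of the two examples has both properties.
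\end{proof}

\end{document}
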